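\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\frI}{\mathrm{I}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\bPhi}{\overline{\Phi}}
\DeclareMathOperator*{\argmax}{arg\,max}
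\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{\bfseries Optimal foams in high dimensions\\ are locally Poisson-Laguerre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local structure of the solutions of Kelvin's problem in high dimensions. Consider partitions of $\RR^d$ into cells of unit volume whose surface area is minimal up to a factor $1+o(1)$. We prove that their sections by a uniformly random flat of fixed dimension converge in distribution, as $d\to\infty$, to the Poisson-Laguerre tessellation with weight density $f(h)=e^{\pi e h}$. The partitions may be deterministic or periodic, and the cells need not be convex or connected. In particular, all asymptotically optimal parallelohedra have the same explicit limiting chord length distribution. The proof rests on a monotonicity formula for the Gaussian multi-bubble profile along the heat flow.
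\end{abstract}

\tableofcontents

\section{Introduction}

Laguerre tessellations generated by Poisson processes are standard stochastic models for foams and other cellular structures. Take a Poisson process of points $(y,h)\in\RR^d\times\RR$ with intensity measure $f(h)\dd y\dd h$, and assign each $z\in\RR^d$ to the point which minimizes the power
\[
\|z-y\|^2+h .
\]
The result is the Poisson-Laguerre tessellation $\cL_d(f)$. It was studied by Lautensack and Zuyev \cite{LZ} for independent marks, and by Gusakova and in Wolde-L\"ubke \cite{GW} for general $f$. The Poisson assumption is made because it leads to explicit formulas. An ideal foam, on the other hand, is defined by minimizing surface area, and nothing in this definition is random. The purpose of this article is to show that in high dimensions the minimization of area forces the Poisson model.

The link is provided by sections. By \cite[Theorem 4.1]{GW}, the intersection of $\cL_d(f)$ with an $\ell$-dimensional flat is a Poisson-Laguerre tessellation whose weight density is a multiple of a fractional integral of $f$. The exponential densities give fixed points of this operation, namely the Gaussian-Voronoi tessellations of Gusakova, Kabluchko and Th\"ale \cite{GKT}. The same authors showed in \cite{GKTsec} that the $\ell$-dimensional sections of the Poisson-Voronoi tessellation of unit intensity converge, as $d\to\infty$, to
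\[
\cG_\ell:=\cL_\ell(f),\qquad f(h)=e^{\pi e h}.
\]
Limits of general Poisson-Laguerre tessellations are treated in \cite{GWlim}. In all these results the Poisson property of the limit is inherited from the approximating tessellations.

Kelvin's problem \cite{Kelvin} asks for a partition of $\RR^d$ into cells of unit volume with the least surface density, that is, the least area of interfaces per unit volume. For $d=2$ the hexagonal honeycomb is optimal \cite{Hales}. For $d=3$ the best known candidate is due to Weaire and Phelan \cite{WP}. For large $d$ the isoperimetric inequality and the Minkowski-Hlawka theorem determine the optimum up to a factor of $2$, see \cite{CN}. Novaga and Song \cite{NS} recently found the sharp asymptotics for tilings by parallelohedra. They obtain the upper bound by averaging over lattices, and the lower bound by combining Gaussian smoothing with the Gaussian multi-bubble theorem of Milman and Neeman \cite{MN}. This method applies to arbitrary partitions (see Remark \ref{rem:value}), so that the optimal surface density is
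\begin{equation}\label{eq:value}
(1+o(1))\sqrt{\pi e d}.
\end{equation}
The value \eqref{eq:value} does not tell us what optimal foams look like. It is attained by structures as different as lattice tilings and the Poisson-Voronoi tessellation, so no global uniqueness can be expected.

We prove that uniqueness holds locally. \emph{If partitions of $\RR^d$ into cells of unit volume have surface density \eqref{eq:value}, then for every fixed $\ell$ their sections by a uniformly random $\ell$-dimensional flat converge in distribution to $\cG_\ell$} (Theorem \ref{thm:main}). The cells are only assumed to be Borel sets, and the choice of the flat may be the only source of randomness. Thus the Gaussian-Voronoi tessellation plays in high dimensions the role which the honeycomb plays in the plane. Since the surface density is proportional to the mean number of interfaces met by a random segment, a single mean value determines the whole limiting distribution. For convex cells we obtain a universal chord length distribution (Corollary \ref{cor:chords}). We also show that a large class of Poisson-Laguerre tessellations is itself asymptotically optimal (Proposition \ref{prop:examples}). The main theorem is in the spirit of the decorrelation principle which Torquato and Stillinger \cite{TS} proposed for sphere packings. It is purely asymptotic and gives no information in a fixed dimension such as $d=3$.

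In the proof we look at a foam through a Gaussian window whose points lie at distance about $\sigma$ from its centre. The argument behind \eqref{eq:value} shows that for an optimal foam the multi-bubble inequality is sharp to leading order as $\sigma\to\infty$. This is too weak to describe individual cells, since such a window sees exponentially many of them in $\sigma^2$. We transfer the information to bounded $\sigma$ by a monotonicity formula (Proposition \ref{prop:mono}). Its error term is the deficit in a sharp inequality for the first moments of the cells. We deduce this inequality from \cite{MN}, together with a stability statement which is uniform in the dimension and in the number of cells (Theorem \ref{thm:moment}). It follows that in a typical window the foam is described by the position of the maximum of independent Gaussian variables. The Poisson process then arises from their extremes (Proposition \ref{prop:poisson}).

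Several of these steps have predecessors. For two cells the monotonicity goes back to Bakry and Ledoux \cite{BL}, and semigroups and first moments were used to prove stability by Mossel and Neeman \cite{MoN} and Eldan \cite{Eldan}. A sharp moment inequality for partitions of the sphere is proved in \cite{crit}, where it is used to derive the spherical multi-bubble inequality. We argue in the opposite direction and claim no priority for the moment inequality itself. The last step is a version of the limit theorem of H\"usler and Reiss \cite{HR} for variables with unequal means, and a similar Poissonization appears in \cite{RA}.

Section \ref{sec:prelim} fixes the notation and recalls the multi-bubble theorem. Section \ref{sec:gauss} contains the results on partitions of Gaussian space. The main theorem is stated and proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

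\subsection{Frequently used notation}

We write $|A|$ for the Lebesgue measure of $A\subseteq\RR^d$ and $\kappa_d$ for the volume of the unit ball. We will use that $\kappa_d\le(2\pi e/d)^{d/2}$ and $\kappa_{d-1}/\kappa_d\le\sqrt d$. The density and distribution function of the standard normal law are $\varphi$ and $\Phi$, and $\bPhi=1-\Phi$. The standard Gaussian measure on $\RR^\ell$ is $\gamma_\ell$. The heat semigroup is $P_tu(x)=\EE u(x+\sqrt tZ)$, where $Z$ is a standard Gaussian vector. Throughout,
\[
\theta:=\sqrt{2\pi e}.
\]

\subsection{Partitions and Poisson-Laguerre tessellations}

A \emph{partition} $\cT$ of $\RR^d$ is a countable family of Borel sets, called cells, which are disjoint and cover $\RR^d$ up to null sets. Its \emph{surface measure} is
\[
S_\cT(W):=\frac12\sum_{C\in\cT}\Per(C;W),
\]
where $\Per(C;W)$ is the perimeter of $C$ in $W$, see \cite{Maggi}. For a finite partition into sets of finite perimeter, $S_\cT$ is the $(d-1)$-dimensional Hausdorff measure on the union of the reduced boundaries of the cells. A \emph{random partition} is given by a sequence of random cells with jointly measurable indicator functions. If it is stationary, then $\EE S_\cT$ is a multiple of the Lebesgue measure, and the factor is the \emph{surface density}.

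Let $\frI^\alpha f(p)=\Gamma(\alpha)^{-1}\int_{-\infty}^pf(h)(p-h)^{\alpha-1}\dd h$. Following \cite{GW}, a function $f\ge0$ on an interval $E$ of the form $[a,\infty)$, $(-\infty,b)$ or $\RR$ is \emph{admissible} if it is locally integrable, $\frI^{d/2+1}f$ is finite on $E$, and in the second case $\frI^{d/2+1}f(b-1/n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$. We exclude $f=0$. For admissible $f$, $\cL_d(f)$ is a stationary tessellation by convex polytopes \cite[Theorem 3.3]{GW}.

For $f(h)=e^{\pi eh}$ we substitute $g=\theta y$ and $s=-\pi e(\|y\|^2+h)+\mathrm{const}$. This shows that the cells of $\cG_\ell$ are the regions on which
\begin{equation}\label{eq:GV}
z\mapsto\argmax_i\big(s_i+\theta\langle g_i,z\rangle\big)
\end{equation}
is constant, where $\{(s_i,g_i)\}$ is a Poisson process with intensity measure $e^{-s}\dd s\,\gamma_\ell(\mathrm dg)$. In particular $\cG_{\ell+n}\cap\RR^\ell$ has the law of $\cG_\ell$.

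\subsection{The Gaussian multi-bubble theorem}

Let $Z$ be a standard Gaussian vector in $\RR^D$. A \emph{labelling} is a Borel map $J\colon\RR^D\to\{1,\dots,N\}$ whose \emph{masses} $v_i=\PP(J(Z)=i)$ are positive. We also write $J$ for the random variable $J(Z)$. The \emph{Gaussian area} of $J$ is the integral of the density of $Z$ against the surface measure of the partition into the sets $\{J=i\}$. We call $J$ \emph{simplicial} if $J=\argmax_i(\langle e_i,Z\rangle+c_i)$ for orthonormal vectors $e_i$ and real numbers $c_i$. A labelling of $\RR^D$ may be regarded as a labelling of a larger space which ignores the additional coordinates.

Fix $N\ge2$ and a probability vector $v$ with positive entries. For a centred Gaussian vector $X$ in $\RR^N$ put
\[
\Psi_X(c):=\EE\max_i(X_i+c_i),\qquad F(X):=\min_{c\in\RR^N}\big(\Psi_X(c)-\langle c,v\rangle\big).
\]
This is the dual form of a functional of Fernique. The minimum is attained, because the expression is invariant under adding a constant to all $c_i$ and is at least $\max_ic_i-\langle c,v\rangle$. If $c$ is a minimizer and $J$ is any random index with law $v$, then
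\begin{equation}\label{eq:dual}
F(X)-\EE X_J=\EE\big[\max_i(X_i+c_i)-(X_J+c_J)\big]\ge0 .
\end{equation}

Suppose that $X_i=\langle b_i,Z\rangle$ with affinely independent vectors $b_i$, and let $r_{ij}=\|b_i-b_j\|$. The sets $C_i$ on which $X_i+c_i$ is maximal are convex polyhedra, and any two of them share a facet. Write the Gaussian area of this facet as $w_{ij}r_{ij}$, where $w_{ij}>0$. Increasing $c_j$ moves the facet with speed $1/r_{ij}$. Hence the smooth function $\Psi_X$ satisfies
\begin{equation}\label{eq:hess}
\partial_i\Psi_X=\PP(Z\in C_i),\qquad \langle\xi,\nabla^2\Psi_X\,\xi\rangle=\sum_{i<j}w_{ij}(\xi_i-\xi_j)^2 .
\end{equation}
By the divergence theorem, $\EE[Z;Z\in C_i]=\sum_{j\ne i}w_{ij}(b_i-b_j)$. For the minimizing $c$ the sets $C_i$ have masses $v_i$, and \eqref{eq:dual} gives
\begin{equation}\label{eq:Fw}
F(X)=\sum_{i<j}w_{ij}r_{ij}^2 .
\end{equation}

From now on $Y$ denotes a vector of independent centred Gaussian variables of variance $1/2$. For $X=Y$ all $r_{ij}$ equal $1$ and the labelling is simplicial. We denote the corresponding $w_{ij}$ by $A_{ij}(v)$ and the Hessian in \eqref{eq:hess} by $L(v)$. Then
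\[
\cI(v):=F(Y)=\sum_{i<j}A_{ij}(v)
\]
is the Gaussian area of a simplicial labelling with masses $v$. The matrix $L(v)$ is positive definite on $\{\xi:\sum_i\xi_i=0\}$, and $L(v)^{-1}$ denotes its inverse on this subspace. Since $-\cI$ is the Legendre transform of $\Psi_Y$, the function $\cI$ is smooth on the open simplex, $0<\cI\le\Psi_Y(0)$, and, as in \cite{MN},
\begin{equation}\label{eq:hessI}
\nabla^2\cI(v)=-L(v)^{-1}.
\end{equation}

\begin{theorem}[{Milman and Neeman \cite[Theorem 1.1]{MN}}]\label{thm:MN}
Every labelling with masses $v$ has Gaussian area at least $\cI(v)$.
\end{theorem}

This is stated in \cite{MN} for $N\le D+1$. The general case follows by adding coordinates. We need two estimates which do not depend on $N$.

\begin{lemma}\label{lem:model}
{\rm(a)} We have $\cI(v)\ge\sum_iv_i\sqrt{\log(1/v_i)}-3$.

{\rm(b)} For every $\eta\in(0,1)$ there is $k(\eta)>0$ such that $A_{ij}(v)\ge k(\eta)$ whenever $v_i,v_j\ge\eta$.
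\end{lemma}

\begin{proof}
(a) Let $g_i=\sqrt2Y_i$. The variables $E_i=-\log\Phi(g_i)$ are independent and standard exponential. Hence $J=\argmin_iE_i/v_i$ has law $v$, and given $J=i$ the variable $T=E_i/v_i$ is standard exponential. We have $\bPhi(g_i)\le E_i=v_iT$ and $\bPhi(x)\ge\varphi(x_++1)\ge e^{-(x_++2)^2/2}$. Therefore
\[
(g_i)_+\ge\sqrt{2\log(1/v_i)}-\sqrt{2\log_+T}-2 .
\]
Here $\EE\sqrt{2\log_+T}\le\sqrt{2\EE(T-1)_+}<1$. The conditional law of $g_i$ stochastically dominates the standard normal law, so its negative part has mean less than $1/2$. Thus $\EE g_J\ge\sum_iv_i\sqrt{2\log(1/v_i)}-7/2$, and (a) follows from \eqref{eq:dual}.

(b) If $\argmax_l(g_l+c_l)$ has masses $v$, then
\[
A_{ij}(v)=\sqrt2\int_\RR\varphi(s-c_i)\varphi(s-c_j)\prod_{l\ne i,j}\Phi(s-c_l)\dd s .
\]
Choose $\mu$ with $\prod_l\Phi(\mu-c_l)=\eta/2$. Then $\Phi(\mu-c_i)\ge\eta/2$ and $\eta\le v_i\le\eta/2+\bPhi(\mu-c_i)$. So $|\mu-c_i|\le b:=\Phi^{-1}(1-\eta/2)$, and the same holds for $j$. The integral over $[\mu,\mu+1]$ is at least $\varphi(b+1)^2\eta/2$.
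\end{proof}

\section{Partitions of Gaussian space}\label{sec:gauss}

\subsection{The moment inequality and its stability}

Let $J$ be a labelling of $\RR^D$ with masses $v$. Its first moments $M_i=\EE[Z;J=i]$ sum to zero. Let $M$ be the $N\times D$ matrix with rows $M_i$, and define
\[
m(J):=\operatorname{tr}\big(M^TL(v)^{-1}M\big)\ge0 .
\]

\begin{theorem}\label{thm:moment}
{\rm(a)} Every labelling $J$ with masses $v$ satisfies $m(J)\le\cI(v)$.

{\rm(b)} For all $K\ge1$ and $\varepsilon\in(0,1)$ there is $\delta=\delta(K,\varepsilon)>0$, independent of $D$ and $N$, with the following property. If
\[
1\le\cI(v)\le K\qquad\text{and}\qquad\cI(v)-m(J)\le\delta,
\]
then, after adding coordinates to $\RR^D$, there is a simplicial labelling $J'$ with labels in a subset of $\{1,\dots,N\}$ such that $\PP(J\ne J')\le\varepsilon$.
\end{theorem}

\begin{remark}
For $N=2$ part (a) says that half-spaces have the longest first moment among all sets of given Gaussian measure. No assumption on the perimeter of the sets $\{J=i\}$ is made in Theorem \ref{thm:moment}.
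\end{remark}

\subsection{Simplicial labellings with small masses}

A simplicial labelling whose masses are all of the same exponential order looks locally like a Gaussian-Voronoi tessellation. In the next statement $\sigma$, the finite index set $B$ and the numbers $c_i$ depend on a parameter $d\to\infty$.

\begin{proposition}\label{prop:poisson}
Let $\sigma\to\infty$. Let $\xi_i$, $i\in B$, be independent standard normal variables and let $J=\argmax_i(\xi_i+c_i)$ have masses $v$. Assume that
\begin{equation}\label{eq:masses}
\sigma^{-1}\sqrt{2\log(1/v_J)}\to\theta\qquad\text{in probability}.
\end{equation}
Fix $z_1,\dots,z_n\in\RR^\ell$ with a common norm $\rho$, and put $\hat z_k=(z_k,\sqrt{\sigma^2-\rho^2})\in\RR^{\ell+1}$. Let $\hat g_i$, $i\in B$, be independent standard Gaussian vectors in $\RR^{\ell+1}$. Then the partition of $\{1,\dots,n\}$ according to the values of
\[
k\mapsto\argmax_{i\in B}\big(\sigma^{-1}\langle\hat g_i,\hat z_k\rangle+c_i\big)
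\]
converges in distribution to the partition according to the cells of $\cG_\ell$ containing $z_1,\dots,z_n$.
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Write $\cI=\cI(v)$ and $m=m(J)$. Let $a_1,\dots,a_N\in\RR^D$ be the rows of $L(v)^{-1}M$. Put $X_i=\langle a_i,Z\rangle$ and $a_{ij}=\|a_i-a_j\|$. Then
\begin{equation}\label{eq:m}
m=\sum_{i<j}A_{ij}(v)a_{ij}^2=\sum_i\langle a_i,M_i\rangle=\EE X_J\le F(X).
\end{equation}

\emph{Step 1: interpolation.} Take $Y$ independent of $Z$ and set $G(\tau)=F(X+\sqrt\tau Y)$ for $\tau>0$. The vector $X+\sqrt\tau Y$ is of the form considered in \eqref{eq:hess}, with $r_{ij}^2=a_{ij}^2+\tau$. Let $w_{ij}$ be its weights at the minimizing $c$, and let $w=\sum_{i<j}w_{ij}$. By \eqref{eq:Fw} and Theorem \ref{thm:MN},
\[
\sum_{i<j}w_{ij}r_{ij}^2=G,\qquad\sum_{i<j}w_{ij}r_{ij}\ge\cI .
\]
Expanding the square we obtain
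\begin{equation}\label{eq:square}
0\le\sum_{i<j}w_{ij}\Big(r_{ij}-\frac G\cI\Big)^2\le\frac G{\cI^2}\big(Gw-\cI^2\big).
\end{equation}
The function $\Psi_{X+\sqrt\tau Y}(c)$ solves $\partial_\tau\Psi=\frac14\Delta_c\Psi$, and $\Delta_c\Psi=2w$ at the minimizer by \eqref{eq:hess}. Normalized by $\sum_ic_i=0$, the minimizer depends smoothly on $\tau$ by the implicit function theorem. It follows that $G'=w/2$. Hence
\[
Q(\tau):=G(\tau)^2-\tau\cI^2\qquad\text{satisfies}\qquad Q'=Gw-\cI^2\ge0 .
\]

Jensen's inequality and \eqref{eq:m} give $G(\tau)\ge F(X)\ge m$, so $Q(0+)\ge F(X)^2\ge m^2$. For large $\tau$ let $c^0$ be a minimizer in the definition of $F(Y)$. The Hessian of $\Psi_Y$ is bounded and continuous, so Taylor's formula and \eqref{eq:m} yield
\[
\frac{G(\tau)}{\sqrt\tau}=F\Big(Y+\frac X{\sqrt\tau}\Big)\le\EE\Psi_Y\Big(c^0+\frac X{\sqrt\tau}\Big)-\langle c^0,v\rangle=\cI+\frac m{2\tau}+o\Big(\frac1\tau\Big).
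\]
Thus $Q(\infty)\le\cI m$, and we have shown that
\begin{equation}\label{eq:Q}
m^2\le F(X)^2\le Q(\tau)\le\cI m\qquad\text{for all }\tau>0 .
\end{equation}
This proves (a).

\emph{Step 2: the heavy cells are adjacent.} We turn to (b). Choose $\eta\in(0,1)$ such that $(K+3)/\sqrt{\log(1/\eta)}\le\varepsilon/2$, and let $B=\{i:v_i\ge\eta\}$. Then $\#B\le1/\eta$, and Lemma \ref{lem:model}(a) gives
\begin{equation}\label{eq:light}
\PP(J\notin B)\le\varepsilon/2 .
\end{equation}
Put $\tau_0=(16K/\eta)^2$. We claim that
\begin{equation}\label{eq:adjacent}
w_{ij}\ge\frac{k(\eta/2)}{2\sqrt\tau}\qquad\text{for all }\tau\ge\tau_0\text{ and distinct }i,j\in B .
\end{equation}
Since $r_{ij}^2\ge\tau$ we have $w\le G/\tau$. Since $w\ge\cI^2/G$ and $Q\le\cI^2$, we also have $\sum_{i<j}w_{ij}a_{ij}^2=G-\tau w\le\cI^2/G$. By the Cauchy-Schwarz inequality,
\[
\sum_{i<j}w_{ij}a_{ij}\le K/\sqrt\tau .
\]
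Let $c$ be the minimizer belonging to $\tau$, and let $p(Z)=\nabla\Psi_Y((c+X)/\sqrt\tau)$. This is the conditional law of $\argmax_i(X_i+\sqrt\tau Y_i+c_i)$ given $Z$. We have $\Psi_{X+\sqrt\tau Y}(c)=\sqrt\tau\,\EE\Psi_Y((c+X)/\sqrt\tau)$, so \eqref{eq:hess} gives
\[
\EE p_i(Z)=v_i,\qquad w_{ij}=\frac{\EE A_{ij}(p(Z))}{\sqrt\tau},\qquad\nabla p_i=\frac1{\sqrt\tau}\sum_{j\ne i}A_{ij}(p)(a_i-a_j).
\]
The Gaussian Poincar\'e inequality $\EE|u(Z)-\EE u(Z)|\le\sqrt{\pi/2}\,\EE\|\nabla u(Z)\|$, see \cite[Chapter 2]{Pisier}, now implies
\[
\EE|p_i(Z)-v_i|\le2\sum_{j\ne i}w_{ij}a_{ij}\le2K/\sqrt\tau\le\eta/8 .
\]
Hence $\PP(p_i(Z)<\eta/2)\le1/4$ for $i\in B$. For $i,j\in B$ both $p_i(Z)$ and $p_j(Z)$ are therefore at least $\eta/2$ with probability at least $1/2$, and \eqref{eq:adjacent} follows from Lemma \ref{lem:model}(b).

\emph{Step 3: the vectors $a_i$, $i\in B$, almost form a regular simplex.} In the rest of the proof $o(1)$ refers to $\delta\to0$ with $K$ and $\varepsilon$ fixed, uniformly in all other data. By \eqref{eq:Q} the total increase of $Q$ is at most $m(\cI-m)\le\cI\delta$. So there is $\tau\in[\tau_0,\tau_0+1]$ with $Q'(\tau)\le\cI\delta$. Again by \eqref{eq:Q}, and because $\cI\ge1$, we have $\tau+1-2\delta\le G^2/\cI^2\le\tau+1$. For distinct $i,j\in B$ the inequalities \eqref{eq:square} and \eqref{eq:adjacent} give
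\[
\frac{k(\eta/2)}{2\sqrt\tau}\Big(\sqrt{\tau+a_{ij}^2}-\frac G\cI\Big)^2\le\delta\sqrt{\tau+1}.
\]
Consequently $a_{ij}=1+o(1)$.

Fix $i_0\in B$. The Gram matrix of the vectors $a_i-a_{i_0}$, $i\in B\setminus\{i_0\}$, has at most $1/\eta$ rows and differs by $o(1)$ from that of a regular simplex with unit edges. By the polar decomposition, the points $a_i$, $i\in B$, are within $o(1)$ of the vertices of such a simplex in $\RR^{D+\#B}$. That simplex is a translate of $\{e_i/\sqrt2:i\in B\}$ for some orthonormal vectors $e_i$. Thus
\[
\big\|a_i-a_j-(e_i-e_j)/\sqrt2\big\|=o(1),\qquad i,j\in B .
\]

\emph{Step 4: conclusion.} Now let $c$ be a minimizer in the definition of $F(X)$. Extend $Z$ to $\RR^{D+\#B}$, put $V_i=\langle e_i,Z\rangle/\sqrt2+c_i$ and let $J'=\argmax_{i\in B}V_i$. This labelling is simplicial. On the event $\{J\in B,\ J\ne J'\}$ we have
\[
0\le V_{J'}-V_J\le\big[\max_i(X_i+c_i)-(X_J+c_J)\big]+\sum_{i,j\in B}\big|\langle a_i-a_j-(e_i-e_j)/\sqrt2,Z\rangle\big| .
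\]
By \eqref{eq:dual}, \eqref{eq:m} and \eqref{eq:Q} the first term has mean $F(X)-m\le\cI-m\le\delta$. The sum has mean $o(1)$. For $i\ne j$ the variable $V_i-V_j$ is Gaussian with variance $1$, so $\PP(|V_i-V_j|\le s)\le s$. Markov's inequality gives
\[
\PP(J\in B,\ J\ne J')\le s/\eta^2+o(1)/s\qquad\text{for every }s>0 .
\]
Take $s=\varepsilon\eta^2/4$ and then $\delta$ small. Together with \eqref{eq:light} this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
\emph{Step 1: $\xi_J/\sigma\to\theta$ in probability.} Let $0<\varepsilon<\theta$. At most $e^{(\theta+\varepsilon/2)^2\sigma^2/2}$ indices satisfy $v_i\ge e^{-(\theta+\varepsilon/2)^2\sigma^2/2}$. By \eqref{eq:masses}, $J$ is one of them with probability tending to $1$. A union bound gives $\PP(\xi_J>(\theta+\varepsilon)\sigma)\to0$.

For the other direction let $\xi^*=\max_i(\xi_i+c_i)$, fix $\beta\in(0,1)$ and choose $\mu_\beta$ with $\PP(\xi^*\le\mu_\beta)=\beta$. By independence, $v_i\ge\beta\bPhi(\mu_\beta-c_i)$ for every $i$. If $\xi^*>\mu_\beta$ and $\xi_J\le(\theta-\varepsilon)\sigma$, then $\mu_\beta-c_J\le(\theta-\varepsilon)\sigma$, and so $v_J\ge\beta\bPhi((\theta-\varepsilon)\sigma)$. By \eqref{eq:masses} the probability of this tends to $0$. Hence $\limsup\PP(\xi_J\le(\theta-\varepsilon)\sigma)\le\beta$, and $\beta$ is arbitrary.

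\emph{Step 2: the expected number of high values.} Let $\psi=-\log\Phi$ and $H(s)=\sum_i\psi(s-c_i)$. Then
\[
\PP(\xi^*\le s)=e^{-H(s)},\qquad\PP(J=i,\ \xi^*\in\mathrm ds)=-\psi'(s-c_i)e^{-H(s)}\dd s .
\]
Define $\mu$ by $H(\mu)=1$ and put $b_i=\mu-c_i$. By Step 1 there are $\varepsilon_d\to0$ with $\varepsilon_d\sigma\ge1$ and $\beta_d:=\PP(|\xi_J-\theta\sigma|>\varepsilon_d\sigma)\to0$. Let $B_0=\{i:|b_i-\theta\sigma|\le2\varepsilon_d\sigma\}$. Write $H=H_0+H_1$, where $H_0$ is the sum over $B_0$. The asymptotics of the Gaussian tail show that, uniformly for $i\in B_0$ and locally uniformly in $a\in\RR$,
\begin{equation}\label{eq:tail}
\bPhi(b_i+a/\sigma)\sim\psi(b_i+a/\sigma)\sim e^{-\theta a}\psi(b_i).
\end{equation}

The ratio $\psi(b+1)/\psi(b)$ is continuous, less than $1$, and tends to $0$ as $b\to\infty$. On $\{b:\psi(b)\le1\}$ it is therefore at most $1-\chi$ for an absolute constant $\chi>0$. It follows that $H_1(\mu+1)\le(1-\chi)H_1(\mu)$. If $J\notin B_0$ and $|\xi^*-\mu|\le1$, then $|\xi_J-\theta\sigma|>\varepsilon_d\sigma$. Hence for all $s\in[\mu-1,\mu]$,
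\[
\beta_d\ge\PP(J\notin B_0,\ s\le\xi^*\le\mu+1)\ge e^{-H(s)}\big(H_1(s)-H_1(\mu+1)\big)\ge\chi e^{-H(s)}H_1(s).
\]
Taking $s=\mu$ gives $H_1(\mu)\to0$ and $H_0(\mu)\to1$. Fix $a<0$. By \eqref{eq:tail}, $H_0$ stays bounded on $[\mu+a/\sigma,\mu]$, so $H_1e^{-H_1}\to0$ uniformly on this interval. As $H_1$ is continuous and $H_1(\mu)\to0$, this forces $H_1(\mu+a/\sigma)\to0$. Using \eqref{eq:tail} and $\bPhi\le\psi$ we conclude that
\begin{equation}\label{eq:means}
\sum_{i\in B_0}\bPhi(b_i+a/\sigma)\to e^{-\theta a},\qquad\sum_{i\notin B_0}\bPhi(b_i+a/\sigma)\to0 .
\end{equation}

\emph{Step 3: Poisson approximation.} Write $\hat g_i=(g_i,g_i^0)\in\RR^\ell\times\RR$ and $T_i=\sqrt{\sigma^2-\rho^2}\,g_i^0-\sigma b_i$. The label of $k$ is the index which maximizes
\[
T_i+\langle g_i,z_k\rangle=\sigma(\xi_i^k-b_i),\qquad\text{where }\xi_i^k=\sigma^{-1}\langle\hat g_i,\hat z_k\rangle\text{ is standard normal}.
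\]
Let $E_k=\{(T,g):T+\langle g,z_k\rangle>a\}$. Then $\PP((T_i,g_i)\in E_k)=\bPhi(b_i+a/\sigma)$. Given $\xi_i^k$, the vector $g_i$ is Gaussian with mean $\xi_i^kz_k/\sigma$ and covariance $\mathrm{Id}-z_kz_k^T/\sigma^2$. By Scheff\'e's lemma, the conditional law of $(T_i+\langle g_i,z_k\rangle,g_i)$ given $(T_i,g_i)\in E_k$ converges in total variation, uniformly for $i\in B_0$, to
\[
\theta e^{-\theta(s-a)}\mathbf 1(s>a)\dd s\otimes e^{\theta\langle g,z_k\rangle-\theta^2\rho^2/2}\gamma_\ell(\mathrm dg).
\]
Combined with \eqref{eq:means}, this shows that on $E_k$ the intensity measure of the point process $\{(T_i,g_i)\}$ converges in total variation to
\[
\nu=\theta e^{-\theta T-\theta^2\rho^2/2}\dd T\,\gamma_\ell(\mathrm dg).
\]
The measure $\nu$ does not depend on $k$, so the same is true on $E=E_1\cup\dots\cup E_n$. The points are independent and $\max_i\PP((T_i,g_i)\in E)\to0$. By Le Cam's coupling of Bernoulli and Poisson variables, the point process restricted to $E$ converges in total variation to a Poisson process with intensity measure $\nu|_E$.

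This restriction determines the partition of $\{1,\dots,n\}$ whenever each $E_k$ contains a point. In the limit this fails with probability at most $n\exp(-e^{-\theta a})$, which tends to $0$ as $a\to-\infty$. Finally, the substitution $s=\theta T+\theta^2\rho^2/2$ turns the limit into \eqref{eq:GV}.
\end{proof}

\section{Affine sections of optimal foams}\label{sec:main}

\subsection{Definition and examples}

Multiplying all volumes by $e^{o(d)}$ changes lengths only by a factor $1+o(1)$. We can therefore relax the volume constraint in Kelvin's problem, which allows us to treat deterministic foams and random tessellations together.

\begin{definition}\label{def:optimal}
For each $d$ let $\cT_d$ be a deterministic or random partition of $\RR^d$. Let $W_d$ be an open ball of radius $R_d$, where $R_d/\sqrt d\to\infty$, and let $x_d$ be uniformly distributed in $W_d$ and independent of $\cT_d$. We call $(\cT_d)$ \emph{asymptotically optimal} in $(W_d)$ if
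\begin{itemize}
\item[(A1)] for every $\varepsilon>0$, the cell containing $x_d$ has volume at most $e^{\varepsilon d}$ with probability tending to $1$;
\item[(A2)] $\EE S_{\cT_d}(W_d)\le(1+o(1))\sqrt{\pi ed}\,|W_d|$.
\end{itemize}
\end{definition}

For stationary partitions the balls play no role, and we may replace $x_d$ by the origin. A periodic partition is made stationary by a uniform random shift.

\begin{remark}\label{rem:value}
The constant in (A2) cannot be lowered: under (A1) and (A2) we have $\EE S_{\cT_d}(W_d)\sim\sqrt{\pi ed}\,|W_d|$. This comes out of Step 2 in the proof of Theorem \ref{thm:main}. It is the Gaussian smoothing bound of \cite{NS} in our setting, and we do not claim it as new.
\end{remark}

\begin{example}[Solutions of Kelvin's problem]
Suppose that all cells of $\cT_d$ have unit volume. Define the surface density of $\cT_d$ as the lower limit of $S_{\cT_d}(W)/|W|$ as the radius of the centred ball $W$ tends to infinity. If this density is of the form \eqref{eq:value}, then $(\cT_d)$ is asymptotically optimal in any sufficiently large balls along which the lower limit is approached. By \cite{NS} this covers all partitions which solve Kelvin's problem up to a factor $1+o(1)$, as well as the tilings by parallelohedra of least surface area.
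\end{example}

Poisson-Laguerre tessellations provide many further examples. The next result applies, for instance, to all log-concave admissible $f_d$, and to $f_d(h)=h^{\beta_d}\mathbf 1(h>0)$ with arbitrary $\beta_d>-1$.

\begin{proposition}\label{prop:examples}
Let $f_d$ be admissible in dimension $d$, and suppose that $\frI^{d/2+1}f_d$ is log-concave. Dilate $\cL_d(f_d)$ so that the nucleus $y_0$ of the cell containing the origin satisfies $\EE\|y_0\|^2=d/(2\pi e)$. Then the resulting sequence is asymptotically optimal.
\end{proposition}

\subsection{Main results: the universal local limit}

Fix $\ell\ge1$. Let $U_d\colon\RR^\ell\to\RR^d$ be a uniformly distributed linear isometric embedding, independent of $\cT_d$ and $x_d$. The \emph{random $\ell$-dimensional section} of $\cT_d$ is its preimage under $z\mapsto x_d+U_dz$. We describe it by the kernel
\[
K_d(z,z'):=\mathbf 1\big(x_d+U_dz\text{ and }x_d+U_dz'\text{ lie in the same cell of }\cT_d\big).
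\]
Similarly, $K_\infty(z,z')$ is the indicator that $z$ and $z'$ lie in the same cell of $\cG_\ell$.

\begin{theorem}\label{thm:main}
Let $(\cT_d)$ be asymptotically optimal. Then for every $\ell\ge1$ the random $\ell$-dimensional section of $\cT_d$ converges to the Poisson-Laguerre tessellation $\cG_\ell$, in the following sense. For all $z_1,\dots,z_n\in\RR^\ell$,
\[
\big(K_d(z_j,z_k)\big)_{j,k\le n}\longrightarrow\big(K_\infty(z_j,z_k)\big)_{j,k\le n}\qquad\text{in distribution as }d\to\infty .
\]
Moreover, $K_d\to K_\infty$ in distribution in $L^1_{\rm loc}(\RR^\ell\times\RR^\ell)$.
\end{theorem}

The case of two points already gives explicit information on the shape of the cells. For $r\ge0$ let
\[
c(r):=\int_\RR\frac{\varphi(g)}{\Phi(g)+e^{\theta^2r^2/2-\theta rg}\,\Phi(\theta r-g)}\dd g .
\]
This function is known in extreme value theory as a concurrence probability \cite{DRS}. It is continuously differentiable, with $c(0)=1$ and $c'(0)=-\sqrt{2e}$.

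\begin{corollary}\label{cor:chords}
Let $(\cT_d)$ be an asymptotically optimal sequence of stationary tessellations by convex polytopes. Let $\Xi_d$ be the length of the typical cell of the random one-dimensional section of $\cT_d$. Then
\[
\PP(\Xi_d>r)\to-c'(r)/\sqrt{2e},\qquad r>0 .
\]
If $\cT_d$ is the lattice tiling by a parallelohedron $C_d$ of unit volume and $u_d$ is a uniformly distributed unit vector, then in addition $\EE|C_d\cap(C_d+ru_d)|\to c(r)$ for every $r\ge0$.
\end{corollary}

\subsection{Partitions under the heat flow}

Let $\Omega$ be a partition of $\RR^d$ into finitely many sets $\Omega_i$ of positive measure and finite perimeter. For $t>0$ and $x\in\RR^d$ let $J_{t,x}(z)$ be the index of the cell containing $x+\sqrt tz$. This labelling has masses
\[
v_i(t,x)=P_t\mathbf 1_{\Omega_i}(x).
\]
Write $\cI(t,x)=\cI(v(t,x))$ and $m(t,x)=m(J_{t,x})$. If there is only one cell, set both equal to $0$. By Theorem \ref{thm:moment}(a), both integrands in the following monotonicity formula are non-negative.

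\begin{proposition}\label{prop:mono}
The function $t\mapsto t^{-1/2}\int\cI(t,x)\dd x$ is non-increasing, and for all $t>0$
\[
\frac1{\sqrt t}\int_{\RR^d}\cI(t,x)\dd x+\int_0^t\int_{\RR^d}\frac{\cI(s,x)-m(s,x)}{2s^{3/2}}\dd x\dd s\le S_\Omega(\RR^d).
\]
\end{proposition}

The volume constraint enters only through the next lemma, which is a standard consequence of the Euclidean logarithmic Sobolev inequality.

\begin{lemma}\label{lem:entropy}
Let $A\subset\RR^d$ be a Borel set with $0<|A|<\infty$. For all $t,\varepsilon>0$,
\[
\int_{\RR^d}(P_t\mathbf 1_A)^{1+\varepsilon}\dd x\le|A|\Big(1+\frac{\theta^2t}{(1+\varepsilon)|A|^{2/d}}\Big)^{-\varepsilon d/2}.
\]
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
The functions $v_i$ solve $\partial_tv_i=\frac12\Delta v_i$, and $\sqrt t\,\nabla v_i(t,x)$ is the $i$-th first moment of $J_{t,x}$. By the chain rule and \eqref{eq:hessI} we have $(\partial_t-\frac12\Delta)\cI(t,x)=m(t,x)/(2t)$. Hence $u(t,x)=t^{-1/2}\cI(t,x)$ satisfies
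\[
\Big(\partial_t-\frac12\Delta\Big)u=-q,\qquad q(t,x):=\frac{\cI(t,x)-m(t,x)}{2t^{3/2}}\ge0 .
\]
Both $u$ and $q$ are smooth, and they are bounded on $\{t\ge t_0\}$ for each $t_0>0$. It\^o's formula therefore gives, for $t>t_0$,
\[
u(t,\cdot)+\int_{t_0}^tP_{t-s}\,q(s,\cdot)\dd s=P_{t-t_0}u(t_0,\cdot).
\]
We integrate over $\RR^d$ and obtain
\[
\int u(t,x)\dd x+\int_{t_0}^t\int q(s,x)\dd x\dd s=\int u(t_0,x)\dd x .
\]
If $\varphi_t$ denotes the density of $\sqrt tZ$, then the Gaussian area of $J_{t,x}$ equals $\sqrt t\int\varphi_t(y-x)S_\Omega(\mathrm dy)$. By Theorem \ref{thm:MN} the right-hand side above is thus at most $S_\Omega(\RR^d)$. Let $t_0\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
Let $u=P_t\mathbf 1_A$ and $q=1+\varepsilon$. Define $H(t)$ by $\int u^q=|A|e^{-\varepsilon H(t)}$, and let $\varrho=u^q/\int u^q$. Since $u\le1$, we have $H\ge0$. The functions $\nabla u$, $\Delta u$ and $\|\nabla u\|^2/u$ are integrable, so we may integrate by parts to get
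\[
\frac{\mathrm d}{\mathrm dt}\int u^q=-\frac{q\varepsilon}2\int u^{q-2}\|\nabla u\|^2,\qquad\text{that is,}\qquad H'=\frac1{2q}\int\frac{\|\nabla\varrho\|^2}\varrho .
\]
The Euclidean logarithmic Sobolev inequality \cite{Stam,Carlen} states that a probability density $\varrho$ on $\RR^d$ with entropy $h(\varrho)=-\int\varrho\log\varrho$ satisfies $\int\|\nabla\varrho\|^2/\varrho\ge2\pi ed\,e^{-2h(\varrho)/d}$. By Jensen's inequality,
\[
h(\varrho)\le\frac q\varepsilon\log\int\varrho^{1/q}=\log|A|+H .
\]
Therefore $(e^{2H/d})'\ge\theta^2|A|^{-2/d}/q$, and the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We mostly drop the index $d$ and assume that $d$ is large.

\emph{Step 1: reduction to a finite partition.} Let $C_1,C_2,\dots$ be the cells of $\cT$. By (A1) there are $\alpha_d\to0$ and integers $N_d$ such that, with probability tending to $1$, the point $x$ lies in a cell $C_i$ with $i\le N_d$ and $|C_i|\le e^{\alpha_dd}$. For these cells put $\Omega_i=C_i\cap W$, discarding null sets, and let $\Omega_0$ be the rest of $\RR^d$. Then $\PP(x\in\Omega_0)\to0$. Merging cells does not increase the surface measure, and $\Per(W)/|W|=d/R_d=o(\sqrt d)$. Hence the finite partition $\Omega$ satisfies
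\begin{equation}\label{eq:sd}
s_d:=\frac{\EE S_\Omega(\RR^d)}{\sqrt d\,|W|}\le\frac{\EE S_\cT(W)}{\sqrt d\,|W|}+o(1)\le\frac\theta{\sqrt2}+o(1)<3 .
\end{equation}

We record two continuity estimates. First, for $h\in\RR^d$ the total variation distance between the laws of $x$ and $x+h$ is
\begin{equation}\label{eq:TV}
\frac{|W\setminus(W+h)|}{|W|}\le\frac{\|h\|\kappa_{d-1}}{R_d\kappa_d}\le\frac{\|h\|\sqrt d}{R_d}.
\end{equation}
In particular $\PP(x+Uz\in\Omega_0)\to0$ for every fixed $z$. It therefore suffices to prove the theorem with $\Omega$ in place of $\cT$. Second, let $\nu_i$ be the unit normal on the reduced boundary $\partial^*\Omega_i$. The set of $y$ for which $y$ and $y+h$ lie in different cells of $\Omega$ has measure
\[
\frac12\sum_i|\Omega_i\triangle(\Omega_i-h)|\le\frac12\sum_i\int_{\partial^*\Omega_i}|\langle h,\nu_i\rangle| .
\]
Since $\EE|\langle Uz,\nu\rangle|\le\|z\|/\sqrt d$ for every unit vector $\nu$, we obtain from \eqref{eq:sd} that
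\begin{equation}\label{eq:lip}
\PP(x+Uz\text{ and }x+Uz'\text{ lie in different cells of }\Omega)\le3\|z-z'\| .
\end{equation}

\emph{Step 2: the total deficit tends to zero.} For $\sigma>0$ put $t=\sigma^2/d$. Write $J_\sigma$, $\cI_\sigma$ and $m_\sigma$ for $J_{t,x}$, $\cI(t,x)$ and $m(t,x)$ at the random point $x$. In Proposition \ref{prop:mono} we restrict the integrals to $W$, substitute $s=r^2/d$ and take expectations. This gives
\begin{equation}\label{eq:budget}
\frac{\EE\cI_\sigma}\sigma+\int_0^\sigma\frac{\EE(\cI_r-m_r)}{r^2}\dd r\le s_d\qquad\text{for all }\sigma>0 .
\end{equation}
Take $Z$ independent of $(\Omega,x)$, let $J=J_\sigma(Z)$, and define
\[
\Theta_\sigma:=\sigma^{-1}\sqrt{2\log(1/v_J(t,x))}.
\]
By Lemma \ref{lem:model}(a),
\begin{equation}\label{eq:ITheta}
\cI_\sigma\ge\frac\sigma{\sqrt2}\,\EE[\Theta_\sigma\mid\Omega,x]-3 .
\end{equation}

Fix $\sigma_d^*\to\infty$ with $\sigma_d^*=o(\sqrt d)$ and $\sigma_d^*=o(R_d/\sqrt d)$. We claim that for every sequence $\sigma\to\infty$ with $\sigma\le\sigma_d^*$, and every $\varepsilon\in(0,1/2)$,
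\begin{equation}\label{eq:Thetalow}
\PP\big(\Theta_\sigma^2\le(1-2\varepsilon)\theta^2\big)\to0 .
\end{equation}
Indeed, $\PP(J=0)\to0$ by \eqref{eq:TV}, because $\EE\|\sqrt tZ\|\le\sigma$. By Lemma \ref{lem:entropy},
\[
\EE\big[e^{-\varepsilon\sigma^2\Theta_\sigma^2/2};J\ne0\big]=\frac1{|W|}\EE\sum_{i\ne0}\int_Wv_i(t,y)^{1+\varepsilon}\dd y\le\Big(1+\frac{\theta^2\sigma^2e^{-2\alpha_d}}{(1+\varepsilon)d}\Big)^{-\varepsilon d/2}.
\]
As $\sigma^2=o(d)$, the right-hand side is at most $e^{-\varepsilon(1-\varepsilon)\theta^2\sigma^2/2}$ for large $d$. Markov's inequality now gives \eqref{eq:Thetalow}.

By \eqref{eq:ITheta} and \eqref{eq:Thetalow} we have $\EE\cI_{\sigma_d^*}/\sigma_d^*\ge\theta/\sqrt2-o(1)$. We compare this with \eqref{eq:sd} and \eqref{eq:budget}. It follows that $s_d\to\theta/\sqrt2$, which proves Remark \ref{rem:value}, and that
\[
\zeta_d:=\int_0^{\sigma_d^*}\frac{\EE(\cI_r-m_r)}{r^2}\dd r\longrightarrow0 .
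\]

\emph{Step 3: choice of the scale.} Let $\delta(\cdot,\cdot)$ be as in Theorem \ref{thm:moment}(b). Choose integers $j=j_d\to\infty$ so slowly that
\[
j+1\le\sigma_d^*\qquad\text{and}\qquad(j+1)^2\zeta_d\le\delta(j^2,1/j)/j .
\]
There is $\sigma=\sigma_d\in[j,j+1]$ with $\EE(\cI_\sigma-m_\sigma)\le(j+1)^2\zeta_d$. We keep this $\sigma$ for the rest of the proof. By \eqref{eq:budget} and \eqref{eq:ITheta} we have $\EE\cI_\sigma\le3\sigma$ and $\EE\Theta_\sigma\le\theta+o(1)$. Together with \eqref{eq:Thetalow}, the second bound shows that $\Theta_\sigma\to\theta$ in probability. By \eqref{eq:ITheta} it follows that $\cI_\sigma\to\infty$ in probability.

By Markov's inequality there are numbers $\varepsilon_d\to0$ such that, with probability tending to $1$, the pair $(\Omega,x)$ satisfies
\[
1\le\cI_\sigma\le j^2,\qquad\cI_\sigma-m_\sigma\le\delta(j^2,1/j),\qquad\PP\big(|\Theta_\sigma-\theta|>\varepsilon_d\mid\Omega,x\big)\le\varepsilon_d .
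\]
Call such a pair \emph{good}. For a good pair, Theorem \ref{thm:moment}(b) provides a simplicial labelling
\[
J'=\argmax_{i\in B}(\langle e_i,Z\rangle+c_i)\qquad\text{with}\qquad\PP(J_\sigma\ne J')\le1/j,
\]
where the probability refers to $Z$ only. Its masses $v'$ satisfy $\sum_i|v_i'-v_i|\le2/j$. The indices with $|v_i'-v_i|>v_i/2$ therefore have total $v$-mass at most $4/j$. Hence the labellings $J'$ satisfy \eqref{eq:masses} along every sequence of good pairs.

\emph{Step 4: affinely independent points.} Let $z_1,\dots,z_n$ be affinely independent, so that they lie on a sphere. By \eqref{eq:TV} and the stationarity of $\cG_\ell$ we may translate them and assume that $\|z_k\|=\rho$ for all $k$. Define $\hat z_k$ as in Proposition \ref{prop:poisson}. Let $\hat\Gamma$ be a $d\times(\ell+1)$ matrix of independent standard normal variables, independent of $(\Omega,x)$, and put
\[
y_k:=x+\hat\Gamma\hat z_k/\sqrt d,\qquad k=1,\dots,n .
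\]
We determine in two ways how $\Omega$ partitions these points.

First, $y_k=x+\sqrt tZ_k$, where $Z_k=\hat\Gamma\hat z_k/\sigma$ is a standard Gaussian vector because $\|\hat z_k\|=\sigma$. The cell containing $y_k$ thus has index $J_\sigma(Z_k)$. Condition on a good pair, and append independent Gaussian rows to $\hat\Gamma$ for the additional coordinates used by $J'$. With probability at least $1-n/j$ we have $J_\sigma(Z_k)=J'(Z_k)$ for all $k$. The vectors $\hat g_i=\hat\Gamma^Te_i$ are independent and standard Gaussian, and
\[
J'(Z_k)=\argmax_{i\in B}\big(\sigma^{-1}\langle\hat g_i,\hat z_k\rangle+c_i\big).
\]
Proposition \ref{prop:poisson} applies along every sequence of good pairs, and hence uniformly over good pairs. So the partition of $y_1,\dots,y_n$ by $\Omega$ converges in distribution to the partition of $z_1,\dots,z_n$ by $\cG_\ell$.

Second, write the original matrix as $\hat\Gamma=(\Gamma,\Gamma_0)$, where $\Gamma_0$ is the last column. In the polar decomposition $\Gamma=U(\Gamma^T\Gamma)^{1/2}$ the isometric embedding $U$ is uniformly distributed and independent of $\Gamma^T\Gamma$. Therefore
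\[
y_k=x'+Uz_k',\qquad x'=x+\sqrt{(\sigma^2-\rho^2)/d}\;\Gamma_0,\qquad z_k'=(\Gamma^T\Gamma/d)^{1/2}z_k,
\]
and $\Omega$, $x'$, $U$ and $(z_k')_{k\le n}$ are independent. By \eqref{eq:TV} we may replace $x'$ by $x$ at a cost $\sigma\sqrt d/R_d\to0$ in total variation. By the law of large numbers $z_k'\to z_k$ in probability, so \eqref{eq:lip} allows us to replace $z_k'$ by $z_k$. This proves the first assertion for affinely independent points.

\emph{Step 5: the general case.} For arbitrary $z_1,\dots,z_n\in\RR^\ell\subset\RR^{\ell+n}$ choose affinely independent points $z_k^\varepsilon\in\RR^{\ell+n}$ with $\|z_k^\varepsilon-z_k\|\le\varepsilon$. We apply Step 4 in dimension $\ell+n$. The restriction to $\RR^\ell$ of a uniformly distributed embedding is again uniformly distributed. By \eqref{eq:lip}, passing from the $z_k^\varepsilon$ to the $z_k$ changes the partition with probability at most $3n\varepsilon$. For $\cG_{\ell+n}$ the corresponding probability tends to $0$ with $\varepsilon$, since each $z_k$ almost surely lies in the interior of a cell. As $\cG_{\ell+n}\cap\RR^\ell$ has the law of $\cG_\ell$, the first assertion follows.

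Finally, let $K_d^{(i)}$ be the average of $K_d$ over balls of radius $2^{-i}$ in $\RR^{2\ell}$. By \eqref{eq:lip}, for every cube $V$ the variable $\sum_{i\ge1}2^{i/2}\|K_d-K_d^{(i)}\|_{L^1(V)}$ has mean bounded uniformly in $d$. For fixed $i$ the functions $K_d^{(i)}$ are uniformly bounded and uniformly Lipschitz. Hence the laws of $K_d$ are tight in $L^1_{\rm loc}$. By the first assertion and dominated convergence, all moments of $\int\phi K_d$ converge to those of $\int\phi K_\infty$, for every bounded measurable $\phi$ with compact support. These variables are uniformly bounded, so this identifies the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chords}]
We apply the Mecke formula to \eqref{eq:GV} with $\ell=1$. With a standard normal variable $g'$ it gives
\[
\EE K_\infty(0,r)=\int_\RR\int_\RR\exp\Big(-e^{-s}\,\EE\max\big(1,e^{\theta r(g'-g)}\big)\Big)e^{-s}\dd s\,\varphi(g)\dd g=c(r).
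\]
By Theorem \ref{thm:main}, $c_d(r):=\EE K_d(0,r)\to c(r)$. For a lattice tiling $c_d(r)=\EE|C_d\cap(C_d+ru_d)|$, which proves the second assertion.

The endpoints of the cells of the section form a stationary point process on $\RR$. Its intensity $\lambda_d$ is the surface density multiplied by $\EE|\langle u_d,\nu\rangle|\sim\sqrt{2/(\pi d)}$, where $\nu$ is any unit vector. By Remark \ref{rem:value}, $\lambda_d\to\sqrt{2e}$. Since the cells are convex,
\[
c_d(r)=\lambda_d\EE(\Xi_d-r)_+=\lambda_d\int_r^\infty\PP(\Xi_d>s)\dd s .
\]
The functions $c_d$ are thus convex. Their pointwise convergence to the differentiable function $c$ implies the convergence of their right derivatives at every $r>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
A dilation of $\cL_d(f_d)$ is again a Poisson-Laguerre tessellation satisfying the hypothesis. We call its weight density $f$ and assume $d\ge4$. Let $\Lambda=\pi^{d/2}\frI^{d/2+1}f$. Then $\Lambda(p)$ is the expected number of generators with respect to which the origin has power at most $p$, and it increases from $0$ to $\infty$. Polar coordinates give
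\[
\int_{\RR^d}f(p-\|y\|^2)\|y\|^{2k}\dd y=\frac d2\Lambda(p),\quad\Lambda'(p),\quad\frac2{d-2}\Lambda''(p)\qquad\text{for }k=1,\ 0,\ -1 .
\]
By the Cauchy-Schwarz inequality and log-concavity, $1-2/d\le\Lambda\Lambda''/(\Lambda')^2\le1$. If we write $\Lambda'/\Lambda=u(\Lambda)$, this says that $u(s)$ is non-increasing and $s^{2/d}u(s)$ is non-decreasing. Let $G_1$ and $G_2$ be independent with densities $e^{-s}$ and $se^{-s}$ on $(0,\infty)$. Then
\begin{equation}\label{eq:u}
\EE u(G_2)\;\EE\frac1{u(G_1)}\le\EE\max\big(1,(G_1/G_2)^{2/d}\big)\longrightarrow1 .
\end{equation}

By the Mecke formula, $y_0$ and the minimal power of the origin have joint density $f(p-\|y\|^2)e^{-\Lambda(p)}$. Using $\int e^{-\Lambda}\Lambda''=\int e^{-\Lambda}(\Lambda')^2$ we obtain
\[
\EE\|y_0\|^2=\frac d2\,\EE\frac1{u(G_1)},\qquad\EE\|y_0\|^{-2}=\frac2{d-2}\,\EE u(G_2).
\]
The normalization and \eqref{eq:u} now give $\EE u(G_2)\le(1+o(1))\pi e$.

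The difference of the powers with respect to two nuclei $y,y'$ has a gradient of length $2\|y-y'\|$. By the Mecke formula for pairs and the coarea formula, the surface density equals
\[
\int e^{-\Lambda(p)}\iint\|y-y'\|f(p-\|y\|^2)f(p-\|y'\|^2)\dd y\dd y'\dd p .
\]
By the Cauchy-Schwarz inequality the inner double integral is at most $(\Lambda')^2(d\Lambda/\Lambda')^{1/2}$. The surface density is therefore at most $\sqrt d\,\EE u(G_2)^{1/2}\le(1+o(1))\sqrt{\pi ed}$, which is (A2).

The variable $V=2\pi e\|y_0\|^2/d$ satisfies $\EE(V+1/V-2)\to0$, so $V\to1$ in probability. A ball of radius $(1+\varepsilon)\sqrt{d/(2\pi e)}$ has volume at most $(1+\varepsilon)^d$. A cell of volume greater than $2(1+\varepsilon)^d$ thus has at least half of its volume outside the ball of this radius around its nucleus. By stationarity and Campbell's theorem, the origin lies in such a cell with probability at most $2\PP(V>(1+\varepsilon)^2)\to0$. This proves (A1).
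\end{proof}

\end{document}
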